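\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\GB}{\mathbf{G}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\TB}{\mathbf{T}}
\newcommand{\LB}{\mathbf{L}}
\newcommand{\UB}{\mathbf{U}}
\newcommand{\GD}{\check{G}}
\newcommand{\BD}{\check{B}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\pJ}{{}^p\mathcal{J}}
\newcommand{\uk}{\underline{k}}
\newcommand{\ic}{\mathbf{IC}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\height}{ht}

\begin{document}

\title{A short proof that tilting sheaves are parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

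\begin{abstract}
Juteau, Mautner and Williamson proved that, above explicit bounds on
the characteristic, geometric Satake matches parity sheaves with
indecomposable tilting modules. We give a short proof of their
theorem. It is independent of the type when the characteristic does
not divide the order of the Weyl group, and it lowers the bounds for
$E_7$ and $E_8$ to $7$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tilting modules}

Fix a field $k$ of characteristic $p>0$ and a split connected reductive
group $\GB$ over $k$ with split maximal torus $\TB$. We write
$\Lambda\supset\Lambda^+$ for the weights and dominant weights,
$\Phi\supset S$ for the roots and simple roots, $W$ for the Weyl group,
and $\BB^\pm$ for the Borel subgroups given by the positive and negative
roots. All modules are finite dimensional. A module is \emph{tilting} if
it has a filtration by Weyl modules $\Delta_\lambda$ and also one by
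induced modules $\nabla_\lambda$. We need the following textbook facts
\cite[II.2, II.4 and Chapter E]{Jan}.

\begin{enumerate}
\item[(T1)] A $\BB^+$-eigenvector of weight $\lambda\in\Lambda^+$ in a
module $M$ is the image of the highest weight vector under a map
$\Delta_\lambda\to M$. Dually, a $\BB^-$-equivariant map $M\to k_\lambda$
factors through a map of $\GB$-modules $M\to\nabla_\lambda$.
\item[(T2)] $M$ has a $\Delta$-filtration if and only if
$\Ext^1(M,\nabla_\lambda)=0$ for all $\lambda$, and a $\nabla$-filtration
if and only if $\Ext^1(\Delta_\lambda,M)=0$ for all $\lambda$.
\item[(T3)] The indecomposable tilting modules $T(\lambda)$ are indexed
by $\Lambda^+$. The weights of $T(\lambda)$ are $\le\lambda$, and
$\lambda$ has multiplicity one. There is an injection
$\Delta_\lambda\to T(\lambda)$ with $\Delta$-filtered cokernel and a
surjection $T(\lambda)\to\nabla_\lambda$ with $\nabla$-filtered kernel.
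\end{enumerate}

\subsection{Parity sheaves}

Let $\Gr$ be the affine Grassmannian of the complex dual group $\GD$,
stratified by the $\GD(\mathbb C[[t]])$-orbits
$j_\lambda:\Gr^\lambda\to\Gr$, $\lambda\in\Lambda^+$. Each orbit is an
affine bundle over a partial flag variety. Its dimension is
$d_\lambda=\langle\lambda,2\rho^\vee\rangle$, whose parity depends only
on the component of $\Gr$ containing it. We work in the bounded derived
category of sheaves of $k$-vector spaces constructible for this
stratification, and denote its perverse heart by $P(\Gr)$. A complex is
\emph{even} if its stalks and costalks vanish in odd degrees, and
\emph{parity} if it is a direct sum of shifts of even complexes. We use
three foundational results.

\begin{enumerate}
\item[(S1)] The objects of $P(\Gr)$ are equivariant, and under
convolution $\star$ they form a tensor category equivalent to that of
$\GB$-modules. The modules $\Delta_\lambda$ and $\nabla_\lambda$
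correspond to $\pJ_!(\lambda)={}^pj_{\lambda!}\uk[d_\lambda]$ and
$\pJ_*(\lambda)={}^pj_{\lambda*}\uk[d_\lambda]$ \cite{MV}.
\item[(S2)] Up to isomorphism there is exactly one indecomposable parity
complex $\EC(\lambda)$ which has support $\ov{\Gr^\lambda}$ and restricts
to $\uk[d_\lambda]$ on $\Gr^\lambda$
\cite[Theorems 2.12 and 4.6]{JMW14}.
\item[(S3)] If $\FC,\GC\in P(\Gr)$ are parity, so is $\FC\star\GC$
\cite[Theorem 4.8]{JMW14}.\footnote{The reference works equivariantly,
and so avoids the torsion primes of $\GD$. We use (S3) only for $\GD$
simple adjoint and $p$ as in Theorem~\ref{thm:main}. Then $p$ can be a
torsion prime only if $\GD=PGL_n$. In that case apply the reference to
$GL_n$, which has no torsion primes and has the same Schubert varieties
and convolution maps.}
\end{enumerate}
Let $\TC(\lambda)\in P(\Gr)$ be the sheaf corresponding to $T(\lambda)$.
By (T3) and (S1) it has support $\ov{\Gr^\lambda}$ and restricts to
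$\uk[d_\lambda]$ on $\Gr^\lambda$.

\subsection{The main theorem}

Juteau, Mautner and Williamson \cite[Theorem 1.8]{JMW16} proved that
$\EC(\lambda)\cong\TC(\lambda)$ for all $\lambda$, provided that $p$
exceeds the following bound for each irreducible component of $\Phi$.
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
A_n & B_n,\ D_n & C_n & G_2,\ F_4,\ E_6 & E_7 & E_8\\
\hline
1 & 2 & n & 3 & 19 & 31\\
\hline
\end{array}
\]
We prove a slightly stronger statement.

\begin{thm}\label{thm:main}
Suppose that each irreducible component $\Psi$ of $\Phi$ satisfies one
of the following conditions:
\begin{enumerate}
\item[(a)] $p$ does not divide the order of the Weyl group of $\Psi$;
\item[(b)] $\Psi$ has type $A$; or type $B$ or $D$, and $p>2$; or type
$E_6$, and $p>3$.
\end{enumerate}
Then $\EC(\lambda)\cong\TC(\lambda)$ for all $\lambda\in\Lambda^+$.
\end{thm}

Condition (a) reads $p>n$ in type $C_n$ ($n\ge2$), $p>3$ in types $G_2$
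and $F_4$, and $p>7$ in types $E_7$ and $E_8$. So Theorem~\ref{thm:main}
contains the theorem of \cite{JMW16}, with $19$ and $31$ replaced by $7$.

\subsection{Method and earlier work}

We keep the plan of \cite{JMW16}. One treats the minuscule weights and
the highest short root $\alpha_0$ geometrically, and reaches the other
weights by taking summands of convolutions. The formal preliminaries in
\S\S\ref{ss:partilt}--\ref{ss:reduction} also come from there, and we
include their proofs. In \cite{JMW16} the plan is carried out with three
type-by-type inputs: Juteau's computation of the cohomology of the
minimal nilpotent orbit \cite{Ju}, explicit decompositions of tensor
products, and lists of the primes at which their constituents stay
irreducible. We replace all three by two uniform observations.

\begin{itemize}
\item If $p\nmid|W|$, multiplication by a root is injective on the
coinvariant algebra in degrees at most $h-2$, where $h$ is the Coxeter
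number. This settles $\alpha_0$ (Section~\ref{sec:short}).
\item A suitable tensor product $T(\mu)\otimes T(\nu)$ contains the
endomorphism algebra of a minuscule module for a Levi subgroup. The
identity and the trace then split off a prescribed summand $T(\lambda)$
(\S\ref{ss:trace}).
\end{itemize}
Case (a) follows by a single induction on $\lambda$, and case (b) by a
few lines of root arithmetic. As in \cite{JMW16}, the tensor product
theorem for tilting modules is not used.

The ingredients have classical sources. The Gysin sequence for the
minimal orbit is the starting point of \cite{Ju}, and the facts about
Coxeter eigenvectors go back to Coxeter, Kostant \cite{Ko} and Springer
\cite{Sp}. Truncation to a Levi subgroup is due to Smith \cite{Sm} and,
for tilting modules, to Donkin \cite{Don}. Splitting by a trace is
familiar from \cite{BC}, and the factorization through $T(\lambda)$ used
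in \S\ref{ss:trace} is standard (see for example \cite{AST}). In
characteristic zero, generation by minuscule weights and $\alpha_0$ is a
result of Ng\^o and Polo \cite{NP}, and our induction is a modular
version of it.

Mautner and Riche \cite[Corollary 1.6]{MR} have proved that
$\EC(\lambda)$ is perverse, hence tilting, for all good primes. Their
proof is uniform but much longer: it goes through an equivalence between
Iwahori-constructible parity sheaves and exotic tilting sheaves on the
Springer resolution. We do not recover the additional primes covered by
their theorem; see \S\ref{ss:bounds}.

\section{The highest short root}\label{sec:short}

In this section $\GB$ is simple and simply connected of rank $r$, and
$p\nmid|W|$. In simply laced types all roots count as short. The coroot
$\theta=\alpha_0^\vee$ is the highest root of $\GD$.

\subsection{Multiplication by a root}

Let $K$ be an algebraically closed field in which $|W|$ is invertible,
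and let $R$ be the ring of polynomial functions on $V=\Lambda\otimes K$.
The roots of $\GD$ are linear forms on $V$. By Borel and Demazure
\cite{Dem}, the ring $R^W$ is polynomial on homogeneous generators
$f_1,\dots,f_r$ whose degrees $e_1\le\dots\le e_r$ do not depend on $K$,
and first Chern classes give an isomorphism, doubling degrees,
\begin{equation}\label{eq:borel}
R/(f_1,\dots,f_r)\cong H^\bullet(\GD/\BD;K).
\end{equation}
Here $\BD$ is a Borel subgroup of $\GD$. We have $e_r=h$ and $e_j<h$ for
$j<r$. In characteristic zero, a Coxeter element has an eigenvector
which is fixed by no reflection and whose eigenvalue is a primitive
$h$-th root of unity \cite[V.6.2]{Bou}, \cite[\S\S3.16--3.19]{Hum}.

\begin{lem}\label{lem:regular}
A non-zero vector $v\in V$ with $f_1(v)=\dots=f_{r-1}(v)=0$ is fixed by
no reflection.
\end{lem}

\begin{proof}
Call a non-zero vector \emph{special} if $f_1,\dots,f_{r-1}$ vanish on
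it. Since $h$ divides $|W|$, there is a primitive $h$-th root of unity
$\zeta\in K$. The invariants separate $W$-orbits, and
$f_j(\zeta v)=\zeta^{e_j}f_j(v)$. Hence
\begin{equation}\label{eq:special}
v\neq0\text{ is special}\iff \zeta v\in Wv .
\end{equation}
Moreover $f_r$ does not vanish on a special vector, so any two special
vectors are $W$-conjugate up to a scalar. In characteristic zero the
Coxeter eigenvector above is special by \eqref{eq:special}, and the
lemma follows.

In positive characteristic, suppose that a special vector $v$ is fixed
by a reflection $s$, and choose $w\in W$ with $wv=\zeta v$. The group
$\Gamma=\langle s,w\rangle$ acts on $Kv$ by a character. Let $\chi$ be
its Teichm\"uller lift to the ring $\mathbb O$ of Witt vectors of $K$,
and let $v'\in\Lambda\otimes\mathbb O$ be any lift of $v$. The vector
\[
\tilde v=|\Gamma|^{-1}\sum_{g\in\Gamma}\chi(g)^{-1}gv'
\]
reduces to $v$, so it is non-zero. It satisfies $s\tilde v=\tilde v$ and
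$w\tilde v=\chi(w)\tilde v$, where $\chi(w)$ has order $h$. By
\eqref{eq:special} it is a special vector in characteristic zero which
is fixed by a reflection, a contradiction.
\end{proof}

\begin{lem}\label{lem:inj}
Multiplication by $\theta$ is injective from $H^{2i}(\GD/\BD;k)$ to
$H^{2i+2}(\GD/\BD;k)$ for $i\le h-2$.
\end{lem}

\begin{proof}
We may extend scalars to $K=\ov k$. The zeros of $\theta$ are fixed by
$s_\theta$, so by Lemma~\ref{lem:regular} the origin is the only common
zero of $f_1,\dots,f_{r-1},\theta$. These $r$ homogeneous polynomials in
$r$ variables therefore form a regular sequence. Thus $\theta$ is not a
zero divisor in $R/(f_1,\dots,f_{r-1})$. Since $f_r$ has degree $h$,
this ring agrees with \eqref{eq:borel} in polynomial degrees at most
$h-1$.
\end{proof}

\subsection{Parity of the intersection complex}

\begin{prop}\label{prop:short}
If $p\nmid|W|$, the intersection complex $\ic$ of $\ov{\Gr^{\alpha_0}}$
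with coefficients in $k$ is even.
\end{prop}

\begin{proof}
The variety $\ov{\Gr^{\alpha_0}}$ is the union of $\Gr^{\alpha_0}$ and
the point $\Gr^0$. Its dimension $d=2\height(\alpha_0)$ is even and at
most $2(h-1)$. The point $\Gr^0$ has a neighbourhood isomorphic to the
cone $O\cup\{0\}$, where $O$ is the minimal nilpotent orbit of $\GD$
\cite[\S2.3.3]{MOV}. So the stalk of $\ic$ at $\Gr^0$ is
$\bigoplus_{m<d}H^m(O;k)[d-m]$. As $\ic$ is self-dual, it suffices to
show that $H^{2i+1}(O;k)=0$ when $2i+1<d$. For such $i$ we have
$i\le h-2$.

The orbit $O$ is that of a highest root vector. It is therefore the
complement of the zero section in the line bundle attached to $\theta$
on a partial flag variety $X$ of $\GD$. Since $X$ has no odd cohomology,
the Gysin sequence gives
\[
H^{2i+1}(O;k)=\ker\bigl(c:H^{2i}(X;k)\to H^{2i+2}(X;k)\bigr),
\]
where $c$ is the Chern class of this bundle. Pullback embeds
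$H^\bullet(X;k)$ in $H^\bullet(\GD/\BD;k)$ and sends $c$ to $\pm\theta$.
The kernel is thus zero by Lemma~\ref{lem:inj}.
\end{proof}

\section{Tilting modules}\label{sec:tilting}

\subsection{Perverse parity complexes}\label{ss:partilt}

\begin{lem}\label{lem:tilt}
If $\FC\in P(\Gr)$ is parity, the corresponding module is tilting.
\end{lem}

\begin{proof}
We may assume that $\FC$ is indecomposable. Then it lives on one
component of $\Gr$, and its stalks lie in degrees of one parity. On an
orbit $\Gr^\mu$ which is open in its support it sits in degree $-d_\mu$.
So for every $\lambda$, the complex $j_\lambda^*\FC$ is an iterated
extension of complexes $\uk[m]$ with $m\equiv d_\lambda \pmod 2$.

The cone of $\pJ_*(\lambda)\to j_{\lambda*}\uk[d_\lambda]$ lies in
positive perverse degrees, so it receives no non-zero map from $\FC$.
Hence $\Ext^1(\FC,\pJ_*(\lambda))$ injects into
\[
\Hom(\FC,j_{\lambda*}\uk[d_\lambda+1])
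=\Hom(j_\lambda^*\FC,\uk[d_\lambda+1]),
\]
which is zero because $\Gr^\lambda$ has no odd cohomology. Applying this
to the Verdier dual of $\FC$ gives $\Ext^1(\pJ_!(\lambda),\FC)=0$. Now
use (T2).
\end{proof}

\begin{lem}\label{lem:equiv}
For $\lambda\in\Lambda^+$ the following are equivalent:
\begin{enumerate}
\item some perverse parity complex has support $\ov{\Gr^\lambda}$;
\item $\TC(\lambda)$ is parity;
\item $\EC(\lambda)\cong\TC(\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
A complex as in (1) is a direct sum of sheaves $\TC(\mu)$ by
Lemma~\ref{lem:tilt}, and $\TC(\lambda)$ must occur because of the
support. This gives (2). By (S2), (2) implies (3), and (3) clearly
implies (1).
\end{proof}

Let $\Sigma\subset\Lambda^+$ be the set of weights satisfying these
conditions. We must show that $\Sigma=\Lambda^+$.

\subsection{Reduction to simple groups}\label{ss:reduction}

The map from $\GD$ to its adjoint group identifies $\ov{\Gr^\lambda}$,
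as a stratified variety, with a product of Schubert varieties for the
simple adjoint factors. An external product of perverse parity complexes
is perverse and parity. By Lemma~\ref{lem:equiv}(1), it is therefore
enough to treat those factors. \emph{From now on $\GB$ is simple and
simply connected, and satisfies} (a) \emph{or} (b).

Call $\lambda\in\Lambda^+$ \emph{minuscule} if
$|\langle\lambda,\alpha^\vee\rangle|\le1$ for all $\alpha\in\Phi$; this
includes $\lambda=0$. In that case $\Gr^\lambda$ is closed and smooth,
so $\uk_{\Gr^\lambda}[d_\lambda]$ is perverse and parity. Thus $\Sigma$
contains the minuscule weights. If $p\nmid|W|$, it also contains
$\alpha_0$, by Proposition~\ref{prop:short}.

\subsection{Splitting by a trace}\label{ss:trace}

For $I\subset S$, let $\Phi_I$ be the root subsystem spanned by $I$,
with Weyl group $W_I$ and longest element $w_I$. Call $\nu\in\Lambda^+$
\emph{$I$-minuscule} if $|\langle\nu,\alpha^\vee\rangle|\le1$ for all
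$\alpha\in\Phi_I$.

\begin{prop}\label{prop:trace}
Let $\lambda\in\Lambda^+$ and let $I\subset S$ consist of roots
orthogonal to $\lambda$. Suppose that
\[
\lambda=\mu+w_I\nu\qquad\text{with }\mu,\nu\in\Sigma,
\]
that $\nu$ is $I$-minuscule, and that $p\nmid|W_I\nu|$. Then
$T(\lambda)$ is a direct summand of $T(\mu)\otimes T(\nu)$, and
$\lambda\in\Sigma$.
\end{prop}

\begin{proof}
By (S3) the perverse sheaf $\TC(\mu)\star\TC(\nu)$ is parity. So the
second claim follows from the first, and $M=T(\mu)\otimes T(\nu)$ is
tilting by Lemma~\ref{lem:tilt}.

Let $\LB$ be the Levi subgroup attached to $I$, and let $\UB^\pm$ be the
unipotent radicals of the parabolic subgroups $\LB\BB^\pm$. For
$\eta\in\Lambda^+$, let $T(\eta)'$ be the sum of the weight spaces of
$T(\eta)$ with weights in $\eta+\mathbb ZI$. This is a direct summand for
$\LB$. Since all weights of $T(\eta)$ are $\le\eta$, the group $\UB^+$
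fixes $T(\eta)'$ pointwise, and the projection $T(\eta)\to T(\eta)'$ is
$\UB^-$-invariant. If $\eta$ is $I$-minuscule, then $\eta$ is the only
$\LB$-dominant weight in $\eta-\mathbb NI$. In that case the weights of
$T(\eta)'$ form the orbit $W_I\eta$, each with multiplicity one, and
$T(\eta)'$ is the simple $\LB$-module of highest weight $\eta$.

This applies to $\nu$, and also to $\mu=\lambda-w_I\nu$ because
$\lambda$ is orthogonal to $I$. Put $A=T(\nu)'$. Its dual has highest
weight $-w_I\nu$, and $\lambda$ extends to a character of $\LB$. Hence
$T(\mu)'\cong k_\lambda\otimes A^*$, and
\[
T(\mu)'\otimes T(\nu)'\cong k_\lambda\otimes\End(A)
\]
as $\LB$-modules. Let $v\in M$ correspond to the identity of $A$. Let
$\phi:M\to k_\lambda$ be the projection onto $T(\mu)'\otimes T(\nu)'$
followed by the trace. Then $v$ is a $\BB^+$-eigenvector of weight
$\lambda$, the map $\phi$ is $\BB^-$-equivariant, and
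\[
\phi(v)=\dim A=|W_I\nu|\neq0\quad\text{in }k.
\]

By (T1) we obtain maps $\Delta_\lambda\to M\to\nabla_\lambda$ whose
composite is non-zero on the $\lambda$-weight space. As $M$ is tilting,
(T2) and (T3) show that the first map extends to $T(\lambda)$ and that
the second lifts to $T(\lambda)$. The resulting composite
$T(\lambda)\to M\to T(\lambda)$ is non-zero on the one-dimensional
$\lambda$-weight space, so it is not nilpotent. Since $T(\lambda)$ is
indecomposable, it is an automorphism by Fitting's lemma.
\end{proof}

\subsection{Primes not dividing the order of the Weyl group}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case \textup{(a)}]
We show that $\lambda\in\Sigma$ by induction on the dominance order. We
may assume that $\lambda$ is not minuscule. As $\alpha_0^\vee$ is the
highest coroot, this means that
$\langle\lambda,\alpha_0^\vee\rangle\ge2$. Put
\[
I=\{\alpha\in S\mid\langle\lambda,\alpha^\vee\rangle=0\},\qquad
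\beta=w_I\alpha_0,\qquad \mu=\lambda-\beta .
\]
Recall that $|\langle\gamma,\alpha^\vee\rangle|\le1$ whenever $\gamma$ is
a short root and $\alpha\neq\pm\gamma$ is a root. Since $I\ne S$ and
$\alpha_0$ involves every simple root, we have $\alpha_0\notin\Phi_I$.
So $\alpha_0$ is $I$-minuscule and $\beta$ is a positive short root.

The weight $\mu$ is dominant. Indeed, let $\alpha\in S$.
\begin{itemize}
\item If $\alpha\in I$, then $\langle\mu,\alpha^\vee\rangle
=-\langle\alpha_0,w_I\alpha^\vee\rangle\ge0$.
\item If $\alpha\notin I$ and $\alpha\ne\beta$, then
$\langle\lambda,\alpha^\vee\rangle\ge1\ge\langle\beta,\alpha^\vee\rangle$.
\item If $\alpha=\beta$, then $\langle\lambda,\alpha^\vee\rangle
=\langle\lambda,\alpha_0^\vee\rangle\ge2=\langle\beta,\alpha^\vee\rangle$,
because $w_I$ fixes $\lambda$.
\end{itemize}
As $\mu<\lambda$, induction gives $\mu\in\Sigma$. We know that
$\alpha_0\in\Sigma$, and $|W_I\alpha_0|$ divides $|W|$.
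Proposition~\ref{prop:trace} with $\nu=\alpha_0$ now gives
$\lambda\in\Sigma$.
\end{proof}

\subsection{The remaining primes}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case \textup{(b)}]
Proposition~\ref{prop:trace} with $I=\emptyset$ shows that $\Sigma$ is
closed under addition. So it is enough to consider the fundamental
weights $\varpi_i$, which we number as in \cite{Bou}. In type $A$ they
are all minuscule. In the other types we apply
Proposition~\ref{prop:trace} with $\nu$ minuscule.

In types $B_n$ and $D_n$, take $\nu=\varpi_n=(\frac12,\dots,\frac12)$.
The fundamental weights other than the minuscule spin weights are
$\varpi_i=\varepsilon_1+\dots+\varepsilon_i$, with $i<n$ and $i<n-1$
respectively. Let $I=S\setminus\{\alpha_i\}$. The orbit $W_I\nu$ is
obtained by changing signs in the last $n-i$ coordinates (an even number
of them in type $D_n$), so its size is a power of $2$. The weight
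$\varpi_i-w_I\nu$ equals $(\frac12,\dots,\frac12,\pm\frac12)$, with the
minus sign only in type $D_n$ for $n-i$ odd, and so is minuscule. Hence
$\varpi_i\in\Sigma$ if $p>2$.

In type $E_6$ the weights $\varpi_1$ and $\varpi_6$ are minuscule. Take
$\nu=\varpi_1$, and let $I$ be a subdiagram of type $A_m$ with end node
$\alpha_1$. Then $|W_I\nu|=m+1$ and
$w_I\nu=\nu-\sum_{\alpha\in I}\alpha$. The three choices
$I=\{\alpha_1\}$, $\{\alpha_1,\alpha_3\}$ and $S\setminus\{\alpha_2\}$
give, in turn,
\[
\varpi_3=\varpi_1+w_I\nu,\qquad
\varpi_4=\varpi_3+w_I\nu,\qquad
\varpi_2=\varpi_6+w_I\nu,
\]
with orbits of sizes $2$, $3$ and $6$. So these weights lie in $\Sigma$
if $p>3$. By the symmetry of the diagram, so does $\varpi_5$.
\end{proof}

\subsection{A remark on the bounds}\label{ss:bounds}

The good primes not covered by Theorem~\ref{thm:main} are $2<p\le n$ in
type $C_n$, $p=5,7$ in type $E_7$, and $p=7$ in type $E_8$. For these the
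conclusion is known by \cite{MR}. They cannot all be reached by tensoring
the modules attached to minuscule weights and to $\alpha_0$. An argument
of Donkin, recorded in \cite{JMW16}, shows this in type $C_n$, and the
same idea applies to $E_7$ with $p=7$. There the two non-trivial
generators have dimensions $56$ and $133$. Both are divisible by $7$, so
by \cite[Proposition 2.2]{BC} the same holds for every summand of a
non-empty tensor product of them. But the only dominant weight below
$\varpi_2$ is $\varpi_7$, so $\dim T(\varpi_2)=912+56m$ for some $m$, and
this is prime to $7$.

\begin{thebibliography}{JMW16}

\bibitem[AST]{AST} H.~H. Andersen, C.~Stroppel and D.~Tubbenhauer,
\emph{Cellular structures using $\mathbf U_q$-tilting modules}, Pacific
J. Math. \textbf{292} (2018), 21--59.

\bibitem[BC]{BC} D.~J. Benson and J.~F. Carlson, \emph{Nilpotent elements
in the Green ring}, J. Algebra \textbf{104} (1986), 329--350.

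\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie,
Chapitres 4, 5 et 6}, Hermann, 1968.

\bibitem[Dem]{Dem} M.~Demazure, \emph{Invariants sym\'etriques entiers des
groupes de Weyl et torsion}, Invent. Math. \textbf{21} (1973), 287--301.

\bibitem[Don]{Don} S.~Donkin, \emph{On tilting modules for algebraic
groups}, Math. Z. \textbf{212} (1993), 39--60.

\bibitem[Hum]{Hum} J.~E. Humphreys, \emph{Reflection groups and Coxeter
groups}, Cambridge University Press, 1990.

\bibitem[Jan]{Jan} J.~C. Jantzen, \emph{Representations of algebraic
groups}, second edition, American Mathematical Society, 2003.

\bibitem[Ju]{Ju} D.~Juteau, \emph{Cohomology of the minimal nilpotent
orbit}, Transform. Groups \textbf{13} (2008), 355--387.

\bibitem[JMW14]{JMW14} D.~Juteau, C.~Mautner and G.~Williamson,
\emph{Parity sheaves}, J. Amer. Math. Soc. \textbf{27} (2014),
1169--1212.

\bibitem[JMW16]{JMW16} D.~Juteau, C.~Mautner and G.~Williamson,
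\emph{Parity sheaves and tilting modules}, Ann. Sci. \'Ec. Norm. Sup\'er.
\textbf{49} (2016), 257--275; arXiv:1403.1647.

\bibitem[Ko]{Ko} B.~Kostant, \emph{The principal three-dimensional
subgroup and the Betti numbers of a complex simple Lie group}, Amer. J.
Math. \textbf{81} (1959), 973--1032.

\bibitem[MOV]{MOV} A.~Malkin, V.~Ostrik and M.~Vybornov, \emph{The minimal
degeneration singularities in the affine Grassmannians}, Duke Math. J.
\textbf{126} (2005), 233--249.

\bibitem[MR]{MR} C.~Mautner and S.~Riche, \emph{Exotic tilting sheaves,
parity sheaves on affine Grassmannians, and the Mirkovi\'c--Vilonen
conjecture}, J. Eur. Math. Soc. \textbf{20} (2018), 2259--2332.

\bibitem[MV]{MV} I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands
duality and representations of algebraic groups over commutative rings},
Ann. of Math. \textbf{166} (2007), 95--143.

\bibitem[NP]{NP} B.~C. Ng\^o and P.~Polo, \emph{R\'esolutions de Demazure
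affines et formule de Casselman--Shalika g\'eom\'etrique}, J. Algebraic
Geom. \textbf{10} (2001), 515--547.

\bibitem[Sm]{Sm} S.~D. Smith, \emph{Irreducible modules and parabolic
subgroups}, J. Algebra \textbf{75} (1982), 286--289.

\bibitem[Sp]{Sp} T.~A. Springer, \emph{Regular elements of finite
reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

\end{thebibliography}

\end{document}
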